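\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Lie}{\mathrm{Lie}}

\begin{document}

\title{Hodge numbers of liftings with a common special fiber}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly how the Hodge numbers of the liftings to characteristic $0$ of a smooth projective variety in characteristic $p$ can differ from each other: the only constraints come from the Betti numbers and the Euler characteristics $\chi(\Omega^i)$. Moreover, in each odd degree we construct varieties whose liftings realize all Hodge numbers compatible with the Betti number.
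\end{abstract}

\maketitle

\section{Introduction}

In \cite{li} S.\ Li asked whether a smooth proper variety in characteristic $p$ determines the Hodge numbers of its liftings to characteristic $0$, and he showed by an example that it does not. This leaves the problem of finding out how much it does determine, which we solve in this paper.

Let $p$ be any prime and let $X$ be a connected, smooth, projective variety of dimension $n$ over $k:=\overline{\F}_p$. A lifting of $X$ is a smooth projective scheme $\cX$ over a discrete valuation ring of characteristic $0$ with residue field $k$, together with an identification of its special fiber with $X$. We write $h^{i,j}(\cX)$ for the Hodge numbers of the \emph{generic} fiber and
$$
h(\cX):=\sum_{i,j}h^{i,j}(\cX)x^iy^j
$$
for its Hodge polynomial. By Hodge symmetry and Serre duality $h(\cX)$ lies in
$$
V_n:=\Big\{\sum_{0\leq i,j\leq n}d^{i,j}x^iy^j\in \Z[x,y]\ \Big|\ d^{i,j}=d^{j,i}=d^{n-i,n-j}\Big\}.
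$$
Two families of linear forms on $V_n$ take the same value on all liftings of $X$:
\begin{itemize}
\item the Betti numbers $b_m=\sum_{i+j=m}h^{i,j}$, by smooth and proper base change in $\ell$-adic cohomology,
\item the Euler characteristics $\chi^i=\sum_j(-1)^jh^{i,j}$, which equal $\chi(X,\Omega^i_X)$ by flatness.
\end{itemize}
Thus the Hodge polynomials of two liftings of $X$ differ by an element of
$$
\Lambda_n:=\{d\in V_n\ |\ b_m(d)=0 \text{ and } \chi^i(d)=0 \text{ for all } m,i\}.
$$
This lattice has rank $\lfloor (n-1)^2/4\rfloor$ (cf.\ Lemma \ref{lemma:lattice}). Our first main theorem says that there is no further restriction, even for many liftings at once. All liftings that we construct are defined over the ring
$$
R:=W(k)[\sqrt{-p}].
$$

\begin{theorem}[cf.\ Theorem \ref{theorem:differences}]
\label{theorem:differences-intro}
Let $n\geq 1$ and $d_1,\ldots,d_r\in\Lambda_n$. Then there exist a connected, smooth, projective variety $X$ of dimension $n$ over $k$ and liftings $\cX_0,\ldots,\cX_r$ of $X$ to $R$ such that
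$$
h(\cX_s)-h(\cX_0)=d_s\quad\text{for } s=1,\ldots,r.
$$
\end{theorem}

We say that a function of the Hodge numbers of $n$-dimensional varieties is \emph{determined by the special fiber} if it takes the same value on any two liftings of the same $X$.

\begin{corollary}[cf.\ Corollary \ref{corollary:invariants}]
\label{corollary:invariants-intro}
A polynomial in the Hodge numbers is determined by the special fiber if and only if it is a polynomial in the $b_m$ and the $\chi^i$. A linear combination of Hodge numbers modulo an integer is determined by the special fiber if and only if it is a function of the $b_m$ and the $\chi^i$.
\end{corollary}

Theorem \ref{theorem:differences-intro} prescribes differences of Hodge numbers. In a single odd degree we can prescribe the Hodge numbers themselves, and one variety suffices for all of them.

\begin{theorem}[cf.\ Theorem \ref{theorem:odd-degree}]
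\label{theorem:odd-degree-intro}
Let $m\geq 3$ be odd, let $n>m$ and let $b\geq 1$. There exists a connected, smooth, projective variety $X$ of dimension $n$ over $k$ with $b_m(X)=2b$ such that every sequence $(h^{m,0},\ldots,h^{0,m})$ of non-negative integers with $h^{i,j}=h^{j,i}$ and sum $2b$ is the sequence of Hodge numbers in degree $m$ of some lifting of $X$ to $R$.
\end{theorem}

For example, there is a variety with $b_3=2$ having one lifting with $h^{3,0}=1$ and another with $h^{2,1}=1$. We do not prove an analog of Theorem \ref{theorem:odd-degree-intro} in even degree. There, Theorem \ref{theorem:differences-intro} realizes any finite set of symmetric sequences with equal sums only after adding a common sequence to all of them.

The examples in \cite{li} include threefolds in every characteristic $p\geq 3$. Taking products with them and using the description of the Hodge ring by Kotschick and Schreieder \cite{kotschick_schreieder} one already gets the case of $\Q$-linear combinations in Corollary \ref{corollary:invariants-intro} for these $p$. This argument shows that the differences span $\Lambda_n\otimes\Q$, but it does not decide which elements of $\Lambda_n$ occur. Recently Y.\ Yang \cite{yang} bounded the Hodge polygons of liftings from below by the Hodge-Witt polygon of $X$, and gave examples in which the liftings realize all polygons between this bound and the Newton polygon. For a single complex variety, arbitrary Hodge numbers in one odd degree were realized by Schreieder (cf.\ \cite[Theorem 1]{schreieder}). Theorem \ref{theorem:odd-degree-intro} can be read as saying that, for a fixed Betti number, all of them can be realized with the same reduction.

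As in \cite{li}, the Hodge numbers change because different actions of a finite group of order divisible by $p$ become equal modulo $p$. Our actions come from the two CM types of $\Q(\sqrt{-p})$, which have the same reduction. Using them we can move a \emph{single} pair of conjugate cohomology classes to any Hodge type, and this is what makes exact statements possible. Formal abelian schemes with complex multiplication were used by Petrov \cite{petrov} for the related purpose of violating Hodge symmetry. The ``product one'' subgroups in Section \ref{section:cm} are modeled on those of \cite[Section 3]{schreieder}, and adjusting first the outer and then the inner Hodge numbers is the strategy of Paulsen and Schreieder \cite{paulsen_schreieder}.

In Section \ref{section:systems} we adapt the Godeaux-Serre construction \cite{serre} to several liftings of one variety. Section \ref{section:cm} contains the CM construction and the proof of Theorem \ref{theorem:odd-degree-intro}. The remaining results are proved in Section \ref{section:differences}.

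\section{Systems of liftings}
\label{section:systems}

In this section we collect some formal operations on liftings. We fix an embedding $R\hookrightarrow\C$. For a smooth projective $R$-scheme $\cX$ we write $H^\ast(\cX)=\bigoplus H^{i,j}(\cX)$ for the cohomology of the complex manifold $\cX(\C)$ with coefficients in $\C$. For $f,g\in\Z[[x,y]]$ we write
$$
f\equiv_n g
$$
if $f-g$ contains no monomial of total degree $<n$. Let
$$
\mathcal{S}:=\Z[x+y,xy]
$$
be the ring of symmetric polynomials and let $I\subseteq\mathcal{S}$ be the homogeneous ideal of those $f$ with $f(x,x)=0$. Note that $\Lambda_n\subseteq I$ for all $n$.

\begin{lemma}
\label{lemma:lattice}
The ideal $I$ is generated by $(x-y)^2$. Omitting the terms of degree $\geq n$ identifies $\Lambda_n$ with the group of elements of $I$ of degree $<n$. In particular, $\Lambda_n$ has rank $\lfloor (n-1)^2/4\rfloor$.
\end{lemma}
\begin{proof}
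If $f\in I$, then $f=(x-y)g$ with $g\in\Z[x,y]$ antisymmetric. Hence $g$ is $x-y$ times an element of $\mathcal{S}$. Now let $d\in I$ be of degree $<n$. Duality prescribes the coefficients of an extension of $d$ in degrees $>n$, and the condition $\chi^i=0$ prescribes
$$
d^{i,n-i}=-\sum_{j\neq n-i}(-1)^{n-i-j}d^{i,j}.
$$
Replacing $(i,j)$ by $(n-i,n-j)$ shows $d^{i,n-i}=d^{n-i,i}$, so the extension lies in $V_n$. It satisfies $b_n=0$ because $\sum_m(-1)^mb_m=\sum_i(-1)^i\chi^i$. Finally, the part of $I$ of degree $m$ has rank $\lfloor m/2\rfloor$.
\end{proof}

\begin{definition}
\label{definition:system}
Let $S$ be a finite set. A \emph{system} $(X,(\cX_s)_{s\in S})$ consists of a connected, smooth, projective variety $X$ over $k$ and liftings $\cX_s$ of $X$ to $R$, such that some ample line bundle on $X$ extends to every $\cX_s$. An action of a finite group $G$ on the system is an action on each $R$-scheme $\cX_s$ such that the induced action on $X$ does not depend on $s$. In this case we set
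$$
h^G(\cX_s):=\sum_{i,j}\dim H^{i,j}(\cX_s)^G\,x^iy^j.
$$
\end{definition}

The actions need not be faithful. Systems can be reindexed along any map $S'\to S$. In particular, a single smooth projective $R$-scheme with connected special fiber defines a \emph{constant} system. The product of two systems with actions of $G$ and $G'$ is a system with an action of $G\times G'$, and the polynomials $h^G$ and $h^{G'}$ multiply by the K\"unneth formula.

If $p$ divides $|G|$, an invariant section of a line bundle on $X$ need not lift to an invariant section on $\cX_s$. We will therefore cut only by traces and norms, which lift to all $\cX_s$.

\begin{proposition}
\label{proposition:godeaux-serre}
Let $G$ act on a system $(Y,(\cY_s)_{s\in S})$ and let $n\geq 1$. Then there exists a system $(X,(\cX_s)_{s\in S})$ with $\dim X=n$ such that
$$
h(\cX_s)\equiv_n\frac{h^G(\cY_s)}{1-xy}\quad\text{for all } s\in S.
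$$
\end{proposition}
\begin{proof}
Set $a:=n+2$ and let $\mathcal{P}$ be the projective space of lines in $R[G]^{\oplus a}$. For $1\neq g\in G$ the module $k[G]$ is free over the group ring of $\langle g\rangle$. Hence each eigenspace of $g$ on $k[G]^{\oplus a}$ has dimension at most $a|G|/2$, and the fixed locus of $g$ on $\mathcal{P}_k$ has codimension at least $a$. Put $\cY'_s:=\cY_s\times\mathcal{P}$, with special fiber $Y'$, and $c:=\dim Y'-n\geq 1$. The closed subset $Z\subseteq Y'$ of points with non-trivial stabilizer has dimension $<c$. As $G$ acts trivially on $H^\ast(\mathcal{P})$,
$$
h^G(\cY'_s)\equiv_n h^G(\cY_s)/(1-xy).
$$

Let $L$ be an ample line bundle on $Y'$ with extensions $\mathcal{L}_s$ to the $\cY'_s$. Replacing $\mathcal{L}_s$ by $\bigotimes_{g\in G}g^\ast\mathcal{L}_s$ we may assume that the $\mathcal{L}_s$ carry $G$-linearizations which induce the same linearization of $L$. Passing to a power we may further assume that $L$ is the square of a very ample line bundle and that $H^1(Y',L^e)=0$ for all $e\geq 1$. Then every section of $L^e$ lifts to every $\cY'_s$. Let
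$$
U\subseteq H^0(Y',L^{|G|})^G
$$
be spanned by the traces $\sum_g gf$ for $f\in H^0(Y',L^{|G|})$ and the norms $\prod_g gf$ for $f\in H^0(Y',L)$. Lifting $f$ we see that each element of $U$ lifts to an invariant section of $\mathcal{L}_s^{|G|}$, for every $s$.

The space $U$ has no base points: take the norm of a section which vanishes nowhere on a given orbit. If $z\notin Z$ is a closed point, then $U$ surjects onto the $1$-jets of $L^{|G|}$ at $z$. Indeed, $L^{|G|}$ is the $2|G|$-th power of a very ample line bundle. So it has a section with any given $1$-jet at $z$ and vanishing $1$-jets at the other $|G|-1$ points of the orbit, and we take the trace of this section.

Now consider tuples $(f_1,\ldots,f_c)\in U^c$. Those vanishing at a given point of $Z$ form a subspace of codimension $c>\dim Z$. Those vanishing at a given point outside $Z$, with linearly dependent differentials there, form a subset of codimension
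$$
c+(\dim Y'-c+1)>\dim Y'.
$$
Hence the zero scheme $D$ of a general tuple avoids $Z$ and is smooth of dimension $n$. Lift the $f_i$ to invariant sections on $\cY'_s$ and let $\mathcal{D}_s$ be their zero scheme. By the Jacobian criterion $\mathcal{D}_s$ is smooth over $R$ along $D$, and $G$ acts freely on $D$. By properness $\mathcal{D}_s$ is smooth over $R$ and $G$ acts freely on it. Thus $\cX_s:=\mathcal{D}_s/G$ is smooth and projective over $R$ with special fiber $X:=D/G$, and the $\mathcal{L}_s$ descend to extensions of one ample line bundle on $X$.

We use the Lefschetz theorem in the following form (cf.\ \cite[Theorem 7.1.1]{lazarsfeld}). On a complex projective manifold of dimension $n+c$, restriction to the zero locus of a section of an ample vector bundle of rank $c$ is an isomorphism on cohomology in degrees $<n$. It gives
$$
H^{i,j}(\cX_s)=H^{i,j}(\mathcal{D}_s)^G=H^{i,j}(\cY'_s)^G\quad\text{for } i+j<n.
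$$
The case $i=j=0$ and Zariski's connectedness theorem show that $X$ is connected.
\end{proof}

For $a\geq 0$ set
$$
[a]:=1+xy+\ldots+(xy)^{a-1}.
$$
Let $\cZ\subseteq\cX$ be a closed subscheme of pure codimension $c$ which is smooth over $R$. The blow-up of $\cX$ along $\cZ$ is smooth over $R$, and its formation commutes with base change. Its Hodge polynomial is
\begin{equation}
\label{equation:blow-up}
h(\cX)+xy\,[c-1]\,h(\cZ)
\end{equation}
(cf.\ \cite[Theorem 7.31]{voisin}).

\begin{lemma}
\label{lemma:blow-up}
Let $(X,(\cX_s)_{s\in S})$ be a system, let $(Z_\alpha,(\cZ_{\alpha,s})_{s\in S})$ be finitely many further systems, and let $n\geq 1$. Then there exists a system $(X',(\cX'_s)_{s\in S})$ with
$$
h(\cX'_s)\equiv_n\frac{h(\cX_s)+xy\sum_\alpha h(\cZ_{\alpha,s})}{1-xy}\quad\text{for all } s\in S.
$$
\end{lemma}
\begin{proof}
Embed $Z_\alpha$ into a projective space by a high power of an ample line bundle which extends to all $\cZ_{\alpha,s}$. Lifting a basis of sections extends this embedding to each $\cZ_{\alpha,s}$. We regard these projective spaces as disjoint linear subspaces of $\PP^M_R$, with $M\geq n+\dim Z_\alpha$ for all $\alpha$ and $M\geq n$. Choose a point of $X(k)$ and, by Hensel's lemma, liftings $z_s\in\cX_s(R)$ of it. Let $\cX'_s$ be the blow-up of $\cX_s\times\PP^M_R$ along $\{z_s\}\times\coprod_\alpha\cZ_{\alpha,s}$. Its special fiber $X'$ is independent of $s$. Choose an ample line bundle on $X\times\PP^M_k$ which extends to all $\cX_s\times\PP^M_R$. The pullback of a high power of it, twisted by the ideal sheaf of the exceptional divisor, is ample on $X'$ and extends to all $\cX'_s$. The formula follows from (\ref{equation:blow-up}).
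\end{proof}

\section{CM abelian schemes with a common special fiber}
\label{section:cm}

Let $K:=\Q(\sqrt{-p})$. The prime $p$ ramifies in $K$ and $\cO_K\otimes\Z_p=\Z_p[\sqrt{-p}]$. Thus we have embeddings $\cO_K\subseteq R\subseteq\C$.

\begin{lemma}
\label{lemma:elliptic-curves}
There exist elliptic curves $E^+$ and $E^-$ over $R$ with actions of $\cO_K$ and an $\cO_K$-linear isomorphism of their special fibers, such that $\cO_K$ acts on $\Lie(E^+)$ through the inclusion $\cO_K\subseteq R$ and on $\Lie(E^-)$ through its conjugate.
\end{lemma}
\begin{proof}
Reducing an elliptic curve with complex multiplication by $\cO_K$ we get an elliptic curve $E_0$ over $k$ with an action of $\cO_K$. It is supersingular by Deuring's criterion, since $p$ does not split in $K$ (cf.\ \cite[Chapter 13, Theorem 12]{lang}). There is only one ring homomorphism $\Z_p[\sqrt{-p}]\to k$, so the formal group of $E_0$ is a formal $\Z_p[\sqrt{-p}]$-module of height one. By Lubin-Tate theory such a module lifts to the completed maximal unramified extension $R$ of $\Z_p[\sqrt{-p}]$, with the tautological action on the Lie algebra (cf.\ \cite[Proposition 2.1]{gross}). By the Serre-Tate theorem, lifting $E_0$ with its endomorphisms is equivalent to lifting its $p$-divisible group with these endomorphisms (cf.\ \cite[Theorem 1.2.1]{katz}). This yields $E^+$.

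Let $\sigma$ be the $W(k)$-automorphism of $R$ with $\sigma(\sqrt{-p})=-\sqrt{-p}$, and let $E^-$ be the base change of $E^+$, with its $\cO_K$-action, along $\sigma$. This conjugates the action on the Lie algebra. It does not change the special fiber or the action on it, because $\sigma$ induces the identity on $k$.
\end{proof}

In general the roots of unity in $K$ are just $\pm1$, and these do not distinguish $E^+$ from $E^-$. We therefore pass to a cyclotomic field. Set $N:=4p$, let $\mu_N\subseteq\C^\times$ be the (abstract) group of $N$-th roots of unity, and let $F:=\Q(\mu_N)$, which contains $K$. The group
$$
Q:=\mathrm{Gal}(F/K)\subseteq(\Z/N)^\times
$$
has index $2$ and does not contain $-1$. The ring $\cO_F$ is a finite projective $\cO_K$-module on which $\mu_N\rtimes Q$ acts $\cO_K$-linearly. For a sign $\varepsilon$ we define the abelian scheme
$$
A^\varepsilon:=\cO_F\otimes_{\cO_K}E^\varepsilon
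$$
by Serre's tensor construction. Concretely, we write $\cO_F$ as the image of an idempotent matrix acting on $\cO_K^{\oplus e}$, and $A^\varepsilon$ is the image of the same matrix on $(E^\varepsilon)^e$. The line bundles $\cO(0)^{\boxtimes e}$ restrict to ample line bundles on $A^+$ and $A^-$ which agree on the common special fiber. Thus $A^+$ and $A^-$ form a system with an action of $\mu_N\rtimes Q$.

\begin{lemma}
\label{lemma:h1}
We have
$$
H^1(A^\varepsilon)=\bigoplus_{a\in(\Z/N)^\times}H^\varepsilon_a,
$$
where $H^\varepsilon_a$ is a line on which $\zeta^\ast$ is multiplication by $\zeta^a$ for $\zeta\in\mu_N$. It has Hodge type $(1,0)$ if $a\in\varepsilon Q$ and $(0,1)$ otherwise. For $q\in Q$ we have $q^\ast H^\varepsilon_a=H^\varepsilon_{qa}$.
\end{lemma}
\begin{proof}
The Lie algebra of $A^\varepsilon(\C)$ is $\cO_F\otimes_{\cO_K}\Lie(E^\varepsilon)_\C$. As an $\cO_F$-module it is the sum of the embeddings $F\to\C$ which extend the inclusion of $K$ if $\varepsilon=+$, and its conjugate if $\varepsilon=-$. These are the embeddings $\zeta\mapsto\zeta^a$ with $a\in\varepsilon Q$. This describes $H^{1,0}$, and $H^{0,1}$ is its complex conjugate. The last claim follows from the relation $q\zeta=\zeta^qq$.
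\end{proof}

For $m\geq 2$ and $\varepsilon=(\varepsilon_1,\ldots,\varepsilon_m)\in\{\pm\}^m$ set
$$
A^\varepsilon:=A^{\varepsilon_1}\times\ldots\times A^{\varepsilon_m}.
$$
These $2^m$ abelian schemes form a system. It has an action of
$$
G_m:=T_m\rtimes Q,\qquad T_m:=\{(u_1,\ldots,u_m)\in\mu_N^m\ |\ u_1\cdots u_m=1\},
$$
where $Q$ acts diagonally. The characters of $\mu_N^m$ which are trivial on $T_m$ are those of the form $(\psi,\ldots,\psi)$. Therefore
\begin{equation}
\label{equation:invariants}
H^\ast(A^\varepsilon)^{T_m}=\bigoplus_\psi H^\ast(A^{\varepsilon_1})_\psi\otimes\ldots\otimes H^\ast(A^{\varepsilon_m})_\psi,
\end{equation}
where $\psi$ runs through the characters of $\mu_N$ and the index denotes the eigenspace. We call $\psi$ even or odd according to the sign of $\psi(-1)$. The group $Q$ preserves this parity. As $-1\in\mu_N$ acts on $H^e(A^\pm)$ by $(-1)^e$, the space $H^\ast(A^\pm)_\psi$ lives in even degrees if $\psi$ is even and in odd degrees if $\psi$ is odd.

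\begin{lemma}
\label{lemma:invariant-cohomology}
Let $i$ be the number of entries $+$ in $\varepsilon\in\{\pm\}^m$.
\begin{itemize}
\item[i)] The odd characters contribute to $h^{G_m}(A^\varepsilon)$ a polynomial which is
$$
\equiv_{m+1}x^iy^{m-i}+x^{m-i}y^i.
$$
\item[ii)] The even characters contribute only in even degrees. For $m=2$ their contribution is $\equiv_3 1+2xy$.
\end{itemize}
\end{lemma}
\begin{proof}
For odd $\psi$ every tensor factor in (\ref{equation:invariants}) has degree at least $1$. So there is nothing in degree $<m$, and in degree $m$ we find
$$
\bigoplus_{a\in(\Z/N)^\times}H^{\varepsilon_1}_a\otimes\ldots\otimes H^{\varepsilon_m}_a.
$$
The group $Q$ permutes these lines freely, with the two orbits $Q$ and $-Q$. Each orbit contributes one invariant line. By Lemma \ref{lemma:h1} the two lines have the types $(i,m-i)$ and $(m-i,i)$. This proves i).

The first claim in ii) is clear. Let $m=2$ and let $\psi$ be even. In total degree $\leq 2$ one of the two tensor factors has degree $0$, which forces $\psi=1$. Moreover,
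$$
H^2(A^\pm)^{\mu_N}=\bigoplus_{a\in Q}H^\pm_a\wedge H^\pm_{-a}.
$$
These lines have type $(1,1)$ and $Q$ permutes them simply transitively. Hence each of the two factors contributes $xy$.
\end{proof}

We can now prove the result on a single odd degree.

\begin{theorem}
\label{theorem:odd-degree}
Let $m\geq 3$ be odd, $n>m$ and $b\geq 1$. There exists a system $(X,(\cX_s)_{s\in S})$ with $\dim X=n$ such that the sequences $(h^{i,m-i}(\cX_s))_{0\leq i\leq m}$, $s\in S$, are exactly the symmetric sequences of non-negative integers with sum $2b$.
\end{theorem}
\begin{proof}
Let $S:=(\{\pm\}^m)^b$. For $s=(\varepsilon^{(1)},\ldots,\varepsilon^{(b)})\in S$ set
$$
\cY_s:=A^{\varepsilon^{(1)}}\times\ldots\times A^{\varepsilon^{(b)}}
$$
with its action of $G:=G_m^b$, and let $i_l$ be the number of entries $+$ in $\varepsilon^{(l)}$. By Lemma \ref{lemma:invariant-cohomology} no factor has invariant cohomology in an odd degree $<m$. Hence the same holds for $\cY_s$, and the part of degree $m$ of $h^G(\cY_s)$ is
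$$
\sum_{l=1}^b\big(x^{i_l}y^{m-i_l}+x^{m-i_l}y^{i_l}\big).
$$
For the same reason this is also the part of degree $m$ of $h^G(\cY_s)/(1-xy)$. The integers $0\leq i_l\leq m$ are arbitrary, and as $m$ is odd every symmetric sequence with sum $2b$ arises in this way. We conclude by Proposition \ref{proposition:godeaux-serre}.
\end{proof}

The case $m=2$ provides the basic building block for the next section.

\begin{corollary}
\label{corollary:threefold}
There exists a system $(B,\mathcal{B}^+,\mathcal{B}^-)$ with $\dim B=3$ and
$$
h(\mathcal{B}^+)-h(\mathcal{B}^-)=\delta:=(x-y)^2(1+x)(1+y).
$$
\end{corollary}
\begin{proof}
Apply Proposition \ref{proposition:godeaux-serre} with $n=3$ to $A^+\times A^+$ and $A^+\times A^-$ with the action of $G_2$. By Lemma \ref{lemma:invariant-cohomology} the difference of the resulting Hodge polynomials is $\equiv_3 x^2+y^2-2xy$. Both this difference and $\delta$ lie in $\Lambda_3$, so they agree by Lemma \ref{lemma:lattice}.
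\end{proof}

\section{Liftings with prescribed Hodge numbers}
\label{section:differences}

In this section systems are indexed by $\{0,\ldots,r\}$ unless stated otherwise. Blow-ups do not change the outer Hodge numbers $h^{m,0}$, so we treat these first. If $G$ acts on $\cY$, we write
$$
o^G(\cY):=h^G(\cY)(x,0)\in\Z[x]
$$
for the polynomial which counts invariant holomorphic forms. It is multiplicative in products.

For $t\geq 0$ let $C_t$ be a smooth projective curve of genus $t$ over $R$ with an involution acting by $-1$ on $H^1(C_t)$. For odd $p$ we can take the hyperelliptic curve $v^2=f(u)$, with $f$ monic of degree $2t+1$ and separable over $k$. For $p=2$ we can take $v^2+v=u^{2t+1}$.

\begin{lemma}
\label{lemma:adjustable-blocks}
For $m\geq 2$ and $t\geq 0$ there exists a system $(Y_{m,t},\cY^+_{m,t},\cY^-_{m,t})$ with an action of a finite group $G_{m,t}$ such that
$$
o^{G_{m,t}}(\cY^+_{m,t})\equiv_{m+1}f^+_m+tx^m,\qquad o^{G_{m,t}}(\cY^-_{m,t})\equiv_{m+1}f^-_m,
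$$
where $f_m^+,f_m^-\in 1+x^3\Z[x]$ do not depend on $t$.
\end{lemma}
\begin{proof}
Write $o^{G_2}(A^+\times A^\varepsilon)=\alpha^\varepsilon+\beta^\varepsilon$, where $\alpha^\varepsilon$ and $\beta^\varepsilon$ are the contributions of the even and of the odd characters. By Lemma \ref{lemma:invariant-cohomology},
$$
\alpha^\pm\equiv_3 1,\qquad \beta^+\equiv_3x^2,\qquad\beta^-\equiv_30.
$$
For $m=2$ we can thus take $\cY^\varepsilon_{2,t}:=(A^+\times A^\varepsilon)^t$, with the group $G_2^t$ and $f_2^\pm=1$.

For $m\geq 3$ set
$$
\cY^\varepsilon_{m,t}:=A^+\times A^\varepsilon\times C_t\times C_1^{m-3}.
$$
The group $\mu_N^2\times\{\pm1\}^{m-2}$ acts factor by factor, on the curves through their involutions. Let $T$ be the kernel of the multiplication map from this group onto $\mu_N$. Let $Q$ act diagonally on the two abelian schemes and trivially on the curves. It normalizes $T$, because the elements of $(\Z/N)^\times$ are odd. Put $G_{m,t}:=T\rtimes Q$.

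As in (\ref{equation:invariants}), the $T$-invariant forms are a sum over the characters $\psi$ of $\mu_N$, and on each curve we have to take the eigenspace for $\psi(-1)$. For even $\psi$ the curves contribute only constants. For odd $\psi$ they contribute a space of $(m-2)$-forms of dimension $t$. Hence
$$
o^{G_{m,t}}(\cY^\varepsilon_{m,t})=\alpha^\varepsilon+tx^{m-2}\beta^\varepsilon,
$$
and we can take $f^\varepsilon_m=\alpha^\varepsilon$.
\end{proof}

\begin{lemma}
\label{lemma:outer}
Let $n\geq 3$, $r\geq 1$ and $d_1,\ldots,d_r\in\Lambda_n$. There exists a system $(X',\cX'_0,\ldots,\cX'_r)$ of dimension $n$ with
$$
h^{m,0}(\cX'_s)-h^{m,0}(\cX'_0)=d_s^{m,0}\quad\text{for } 1\leq s\leq r \text{ and } 0\leq m<n.
$$
Moreover, the vectors $(h^{m,0}(\cX'_0))_{1\leq m<n}$ of such systems are Zariski dense in $\C^{n-1}$.
\end{lemma}
\begin{proof}
We choose non-negative integers $g$ and $t_{l,m},t'_{l,m}$ for $1\leq l\leq r$ and $2\leq m<n$. We say that $g$ has level $1$ and that $t_{l,m},t'_{l,m}$ have level $m$. For $0\leq s\leq r$ let $\varepsilon(l,s)$ be $+$ if $l=s$ and $-$ otherwise, and set
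$$
\cY_s:=C_g\times\prod_{l=1}^r\prod_{m=2}^{n-1}\Big(\cY^{\varepsilon(l,s)}_{m,t_{l,m}}\times\cY^{-\varepsilon(l,s)}_{m,t'_{l,m}}\Big).
$$
The $\cY_s$ form a system. The product $G$ of the groups from Lemma \ref{lemma:adjustable-blocks} acts on it, trivially on $C_g$. Let $c_{s,m}$ be the coefficient of $x^m$ in $o^G(\cY_s)$. Then $c_{s,0}=1$ and $c_{s,1}=g$. This is as required, because $b_0(d_s)=b_1(d_s)=0$ implies $d_s^{0,0}=d_s^{1,0}=0$.

Let $2\leq m<n$. All factors of $o^G(\cY_s)$ have constant term $1$. So by Lemma \ref{lemma:adjustable-blocks} the parameters of level $>m$ do not affect $c_{s,m}$. A parameter of level $m$ is added to $c_{s,m}$ if its factor carries the sign $+$, and has no effect otherwise. It follows that
$$
c_{s,m}-c_{0,m}=t_{s,m}-t'_{s,m}+e_{s,m},\qquad c_{0,m}=\sum_{l=1}^rt'_{l,m}+e_{0,m}
$$
for $1\leq s\leq r$, with integers $e_{s,m}$ and $e_{0,m}$ that depend only on the parameters of level $<m$.

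We can therefore choose the parameters level by level such that $c_{s,m}-c_{0,m}=d_s^{m,0}$. Here $g$ is arbitrary, and at level $m$ we may add any positive integer to both $t_{1,m}$ and $t'_{1,m}$. Thus at each level $c_{0,m}$ can take infinitely many values, whatever was chosen before. This gives the Zariski density. Finally we apply Proposition \ref{proposition:godeaux-serre}, which produces a system with $h^{m,0}(\cX'_s)=c_{s,m}$ for $m<n$.
\end{proof}

We can now prove the main theorem.

\begin{theorem}
\label{theorem:differences}
Let $n\geq 1$ and $d_1,\ldots,d_r\in\Lambda_n$. Then there exists a system $(X,\cX_0,\ldots,\cX_r)$ with $\dim X=n$ and $h(\cX_s)-h(\cX_0)=d_s$ for $1\leq s\leq r$.
\end{theorem}
\begin{proof}
As $\Lambda_1=\Lambda_2=0$ we may assume $n\geq 3$ and $r\geq 1$. Let $X'$ be as in Lemma \ref{lemma:outer}. For $1\leq s\leq r$ let $e_s$ be the part of degree $<n$ of
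$$
(1-xy)^2d_s-\big(h(\cX'_s)-h(\cX'_0)\big).
$$
Then $e_s\in I$. By the choice of $X'$ we have $e_s(x,0)=0$, and by symmetry $e_s(0,y)=0$. So $e_s=xy\,e'_s$ with $e'_s\in I$. The polynomial $(1+x)(1+y)\in\mathcal{S}$ is invertible modulo terms of degree $\geq n$. By Lemma \ref{lemma:lattice} we thus find $f_s\in\mathcal{S}$ with
$$
e_s\equiv_n xy\,\delta f_s.
$$
The ring $\mathcal{S}$ is generated by $h(\PP^1_R)=1+xy$ and $h(C_1)=1+x+y+xy$. Hence we can write
$$
f_s=\sum_{\alpha\in J_s}\eta_\alpha h(\mathcal{P}_\alpha),
$$
where the $J_s$ are disjoint finite sets, $\eta_\alpha$ is a sign, and $\mathcal{P}_\alpha$ is a (possibly empty) product of copies of $\PP^1_R$ and $C_1$.

For $\alpha\in J_l$ we define a system with special fiber $B\times(\mathcal{P}_\alpha)_k$ by
$$
\cZ_{\alpha,s}:=
\begin{cases}
\mathcal{B}^{\eta_\alpha}\times\mathcal{P}_\alpha&\text{if } s=l,\\
\mathcal{B}^{-\eta_\alpha}\times\mathcal{P}_\alpha&\text{if } s\neq l.
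\end{cases}
$$
By Corollary \ref{corollary:threefold} the difference $h(\cZ_{\alpha,s})-h(\cZ_{\alpha,0})$ is $\eta_\alpha\delta\,h(\mathcal{P}_\alpha)$ for $s=l$ and zero otherwise. Its sum over all $\alpha\in\coprod_lJ_l$ is therefore $\delta f_s$.

Apply Lemma \ref{lemma:blow-up} to $X'$ and these systems. Then apply Proposition \ref{proposition:godeaux-serre}, with the trivial group, to the result. We obtain a system $(X,\cX_0,\ldots,\cX_r)$ of dimension $n$ with
$$
h(\cX_s)-h(\cX_0)\equiv_n\frac{h(\cX'_s)-h(\cX'_0)+xy\,\delta f_s}{(1-xy)^2}\equiv_nd_s.
$$
Both ends of this chain lie in $\Lambda_n$, so they are equal by Lemma \ref{lemma:lattice}.
\end{proof}

To treat polynomial invariants we have to move $h(\cX_0)$ while keeping the difference fixed. Let $\mathbb{H}_n\subseteq V_n\otimes\C$ be the affine subspace defined by $h^{0,0}=1$. The sequence of blow-ups in the next proof follows \cite{paulsen_schreieder}.

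\begin{lemma}
\label{lemma:density}
Let $n\geq 3$ and $d\in\Lambda_n$. Consider all pairs $\cX_0,\cX_1$ of liftings to $R$ of a common $n$-dimensional variety with $h(\cX_1)-h(\cX_0)=d$. Then the polynomials $h(\cX_0)$ are Zariski dense in $\mathbb{H}_n$.
\end{lemma}
\begin{proof}
We first show that the vectors $(h^{m,0}(\cX_0))_{1\leq m\leq n}$ are Zariski dense in $\C^n$. In the proof of Theorem \ref{theorem:differences} we have $h^{m,0}(\cX_0)=h^{m,0}(\cX'_0)$ for $m<n$. By Lemma \ref{lemma:outer} it is thus enough to see that $\chi(X,\cO_X)$ can take infinitely many values for a fixed system $X'$. In the last step of the construction $X$ is a complete intersection of $c\geq 1$ divisors in $|L|$ on a variety of dimension $n+c$, and $L$ can be replaced by any power $L^e$. By the Koszul resolution,
$$
\chi(X,\cO_X)=\sum_{j=0}^c(-1)^j\binom{c}{j}\chi(L^{-je}).
$$
This is a polynomial in $e$. Its coefficient of $e^{n+c}$ is a non-zero multiple of $\sum_j(-1)^j\binom{c}{j}j^{n+c}$. Up to sign, this sum counts the surjections from a set with $n+c$ elements onto a set with $c$ elements. So the polynomial is not constant.

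Now fix one pair $\cX_0,\cX_1$, and let $V_n^{\mathrm{in}}\subseteq V_n\otimes\C$ be the subspace on which all $h^{m,0}$ vanish. We construct modifications which add the same element of $V_n^{\mathrm{in}}$ to $h(\cX_0)$ and $h(\cX_1)$. Choose a point of $X$ and a basis of its tangent space, lift both to $\cX_0$ and $\cX_1$, and blow up the resulting sections. The two exceptional divisors are identified with $\PP^{n-1}_R$, compatibly on the special fiber. Let
$$
0\leq e\leq n-2,\qquad w:=n-2-e,\qquad 0\leq a\leq w/2.
$$
Choose linear subspaces $\PP^{e+1}_R\subseteq\PP^{e+1+a}_R\subseteq\PP^{n-1}_R$ and a hypersurface $\cZ\subseteq\PP^{e+1}_R$ of degree $e+2$ which is smooth over $R$. Blow up $\cZ$. The new exceptional divisor contains the projectivized normal bundle of $\cZ$ in $\PP^{e+1+a}_R$, which is a $\PP^a$-bundle over $\cZ$. Blow up this bundle as well. After each step the two schemes have the same special fiber, and by (\ref{equation:blow-up}) the last step adds
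\begin{equation}
\label{equation:increment}
xy\,[a+1]\,[w+1-a]\,h(\cZ)
\end{equation}
to both Hodge polynomials.

The polynomials (\ref{equation:increment}) span $V_n^{\mathrm{in}}$. To see this, filter $V_n^{\mathrm{in}}$ by the maximum of $|i-j|$ over the monomials $x^iy^j$ that occur. The graded piece for $|i-j|=e$ consists of the polynomials $xy(x^e+y^e)f(xy)$ with $f(z)=z^wf(1/z)$. The terms of $h(\cZ)$ with $|i-j|\geq e$ are $x^e+y^e$. Moreover, the polynomials
$$
[a+1][w+1-a]-[a][w+2-a]=(xy)^a[w+1-2a],\qquad 0\leq a\leq w/2,
$$
form a basis of the space of such $f(xy)$. This proves the claim.

We may stop each modification after the second or the third step, and we may perform any number of modifications at distinct points of $X$. The total changes of $h(\cX_0)$ therefore form a monoid which spans $V_n^{\mathrm{in}}$, and such a monoid is Zariski dense in $V_n^{\mathrm{in}}$. Together with the first paragraph this proves the lemma.
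\end{proof}

\begin{corollary}
\label{corollary:invariants}
Let $n\geq 1$.
\begin{itemize}
\item[i)] A homomorphism from $V_n$ to an abelian group is determined by the special fiber if and only if it vanishes on $\Lambda_n$, i.e., is a function of the $b_m$ and the $\chi^i$.
\item[ii)] A polynomial function on $\mathbb{H}_n$ is determined by the special fiber if and only if it is a polynomial in the $b_m$ and the $\chi^i$.
\end{itemize}
\end{corollary}
\begin{proof}
Both conditions are sufficient, since the $b_m$ and the $\chi^i$ are determined by the special fiber. Necessity in i) follows from Theorem \ref{theorem:differences}.

Let $P$ be a polynomial function which is determined by the special fiber, and let $d\in\Lambda_n$ be non-zero, so that $n\geq 3$. By Lemma \ref{lemma:density} the polynomial $h\mapsto P(h+d)-P(h)$ vanishes on a Zariski dense subset of $\mathbb{H}_n$, and hence identically. Thus $P$ is invariant under translation by $\Lambda_n$, and therefore by its Zariski closure $\Lambda_n\otimes\C$. This subspace is the common kernel of the $b_m$ and the $\chi^i$, which proves ii).
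\end{proof}

\end{document}
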